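# Joint unitary triangularization from one determinant identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khina, Kochman and Erez determined which diagonal ratios occur when two matrices are unitarily triangularized with a common right factor. Their proof rests on Weyl's product inequalities and on the generalized triangular decomposition. We give a short direct proof that uses neither. Both directions come from the fact that the ratio of two Gram determinants does not depend on the basis. The only prerequisites are Gram–Schmidt orthogonalization and the spectral theorem.

## 1. The theorem

Let $\mathbb F$ be $\mathbb C$ or $\mathbb R$; in the real case, "unitary" means orthogonal. For $i=1,2$, let $A_i\in\mathbb F^{m_i\times n}$ have rank $n$. The *generalized singular values* $\mu_1\ge\dots\ge\mu_n>0$ of $(A_1,A_2)$ are the positive roots $a$, with multiplicity, of
$$\det(A_1^*A_1-a^2A_2^*A_2)=0 .$$

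A *joint unitary triangularization* is a pair of factorizations
$$A_1=U_1T_1V^*,\qquad A_2=U_2T_2V^*,$$
where $U_1,U_2,V$ are unitary and each $T_i\in\mathbb F^{m_i\times n}$ has positive diagonal entries and zeros below the diagonal. For a vector $r$ and a set of indices $S$, write $r_S=\prod_{j\in S}r_j$.

**Theorem** (Khina, Kochman and Erez [1, Theorem 1]). *Let $r_1,\dots,r_n$ be positive numbers, in any order. There is a joint unitary triangularization with $(T_1)_{jj}/(T_2)_{jj}=r_j$ for all $j$ if and only if*
$$r_S\le\mu_1\cdots\mu_{|S|}\quad\text{for all nonempty }S\subseteq\{1,\dots,n\},\ \text{with equality when }|S|=n. \tag{M}$$

Among sets of size $k$, the largest $r_S$ is the product of the $k$ largest entries of $r$. So (M) is exactly the multiplicative majorization $\mu\succeq r$ of [1].

## 2. Previous work and what is new

**Previous proofs.** The case $A_2=I$ is classical. Necessity is due to Weyl [2], and sufficiency to Horn [3]. Li and Mathias [4], and Jiang, Hager and Li [5], gave constructions by rotations and permutations that produce the diagonal in any prescribed order. In [5] the result is called the generalized triangular decomposition (GTD).

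The simplest complete proof for two matrices that I know is that of [1], combined with [2] and with [4] or [5]. It reduces to square matrices and applies the GTD to $A_1A_2^{-1}$. It then takes two RQ factorizations and shows that their unitary factors coincide. For necessity it applies Weyl's inequalities to the quotient of the square parts of $T_1$ and $T_2$. In both directions the main work lies in the quoted one-matrix theorem.

**What is new.** The contribution is a proof of the full theorem that does not pass through the one-matrix case. One identity, (2) below, is used in two ways.

* For necessity, we apply it to a truncated norm. This gives every inequality in (M) without compound matrices, interlacing or reordering of the diagonal.
* For sufficiency, we merge two basis vectors into one and restrict to the resulting hyperplane. Both norms stay diagonal, so there is no triangular form to restore. The one remaining ratio need not be computed, because the identity forces it.

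**Credit for ideas.** Replacing two numbers $a,b$ by $ab/r$ is the numerical recursion of the GTD [5]. Its additive form is in Chan and Li's proof of the Schur–Horn theorem [6] (see also [7]). Induction through a hyperplane goes back to Mirsky's proof of that theorem [8]. Truncation at the $k$-th value, combined with monotonicity, is the device by which Li and Mathias [9] prove Lidskii's inequalities. Here it is applied to Gram–Schmidt lengths rather than eigenvalues. Identity (2) is standard. Both it and the truncated norm appear, for a different purpose, in Chen and Maclean [10, §2]. No result of these papers is assumed below.

## 3. The proof

### 3.1. Two norms and one identity

Let $E\subseteq\mathbb F^N$ be an $n$-dimensional subspace with two norms $p$ and $q$, each coming from an inner product. By the spectral theorem, $E$ has a basis $e_1,\dots,e_n$ in which
$$p\Big(\sum_j c_je_j\Big)^2=\sum_j\mu_j^2|c_j|^2,\qquad q\Big(\sum_j c_je_j\Big)^2=\sum_j|c_j|^2, \tag{1}$$
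for some numbers $\mu_1\ge\dots\ge\mu_n>0$.

Given any ordered basis $v_1,\dots,v_n$ of $E$, define its Gram–Schmidt lengths
$$p_j=\min\{\,p(v_j-u):u\in\operatorname{span}(v_1,\dots,v_{j-1})\,\},$$
and define $q_j$ likewise. Call the numbers $p_j/q_j$ the *ratios* of the basis. For every basis,
$$\prod_{j=1}^n\frac{p_j}{q_j}=\prod_{j=1}^n\mu_j. \tag{2}$$
Indeed, by Gram–Schmidt, $\prod p_j^2$ and $\prod q_j^2$ are the Gram determinants of the basis for the two inner products. A change of basis with matrix $C$ multiplies both by $|\det C|^2$. In the basis $e$ their quotient is $\prod\mu_j^2$.

Below, "orthonormal" refers to the standard inner product of $\mathbb F^N$.

**Proposition.** *Assume (1).*

*(a) The ratios of every basis of $E$ satisfy (M).*

*(b) Every positive vector $r$ satisfying (M) is the vector of ratios of an orthonormal basis of $E$.*

### 3.2. Proof of (a): truncate

Let $r_j=p_j/q_j$. The equality in (M) is (2). Let $|S|=k\ge1$ and put $t=\mu_k$. Let $\tilde p$ be the norm obtained from $p$ by replacing each $\mu_j$ in (1) by $\max(\mu_j,t)$.

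Then $\tilde p\ge p$ and $\tilde p\ge tq$ on $E$. Taking minima gives $\tilde p_j\ge p_j$ and $\tilde p_j\ge tq_j$. Use the first bound for $j\in S$ and the second for $j\notin S$, and apply (2) to the pair $(\tilde p,q)$:
$$r_S\,t^{\,n-k}\ \le\ \prod_{j=1}^n\frac{\tilde p_j}{q_j}\ =\ \prod_{j=1}^n\max(\mu_j,t)\ =\ \mu_1\cdots\mu_k\,t^{\,n-k}.$$
Cancel $t^{\,n-k}$. ∎

### 3.3. Proof of (b): merge

We use induction on $n$. For $n=1$, any unit vector works, by (2).

Let $n\ge2$. Condition (M) for $S=\{n\}$ gives $r_n\le\mu_1$. For $S=\{1,\dots,n-1\}$, together with the equality of the full products, it gives $r_n\ge\mu_n$. So we can choose $l<n$ with $\mu_l\ge r_n\ge\mu_{l+1}$. The number
$$\beta=\mu_l\mu_{l+1}/r_n$$
also lies in $[\mu_{l+1},\mu_l]$. Hence $\beta^2=\mu_l^2\cos^2\theta+\mu_{l+1}^2\sin^2\theta$ for some real $\theta$.

Replace the two vectors $e_l,e_{l+1}$ by the single vector $(\cos\theta)\,e_l+(\sin\theta)\,e_{l+1}$. The resulting $n-1$ vectors are a basis of a hyperplane $H\subset E$. In this basis, (1) holds on $H$ with $\mu$ replaced by the nonincreasing list
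$$\nu=(\mu_1,\dots,\mu_{l-1},\ \beta,\ \mu_{l+2},\dots,\mu_n).$$

For $S\subseteq\{1,\dots,n-1\}$ of size $k\ge1$, condition (M) gives
$$
\begin{aligned}
r_S&\le\mu_1\cdots\mu_k=\nu_1\cdots\nu_k &&\text{if }k<l,\\
r_S=r_{S\cup\{n\}}/r_n&\le\mu_1\cdots\mu_{k+1}/r_n=\nu_1\cdots\nu_k &&\text{if }k\ge l,
\end{aligned}
$$
with equality when $k=n-1$. By induction, $H$ has an orthonormal basis with ratios $r_1,\dots,r_{n-1}$.

Append one vector to obtain an orthonormal basis of $E$. The first $n-1$ ratios are unchanged. By (2), the last one is $\mu_1\cdots\mu_n/(r_1\cdots r_{n-1})=r_n$. ∎

### 3.4. Proof of the theorem

Take $E=\mathbb F^n$, $p(x)=\|A_1x\|$ and $q(x)=\|A_2x\|$. If $X$ is the invertible matrix with columns $e_1,\dots,e_n$, then (1) gives
$$X^*(A_1^*A_1-a^2A_2^*A_2)X=\operatorname{diag}(\mu_j^2-a^2).$$
So the numbers $\mu_j$ in (1) are the generalized singular values.

Let $V$ be unitary, with columns $v_1,\dots,v_n$. A joint triangularization with right factor $V$ is the same as a pair of QR factorizations $A_iV=U_iT_i$, and these always exist. In any such factorization, $(T_i)_{jj}$ is the distance from the $j$-th column of $A_iV$ to the span of the earlier columns. Thus $(T_1)_{jj}=p_j$ and $(T_2)_{jj}=q_j$.

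The attainable diagonal ratios are therefore exactly the ratios of orthonormal bases, and the theorem follows from the Proposition. ∎

## 4. Comparison with the earlier proof

The table lists the steps of the earlier proof, including those inside the theorems that it quotes.

| Step in [1], with [2] and [5] | In this proof |
|---|---|
| Reduce rectangular matrices to square ones, then enlarge the factors again | Not needed |
| Form $A_1A_2^{-1}$, identify its singular values, and take its SVD | The diagonal form (1) |
| Construct and verify a two-sided $2\times2$ unitary transformation | One scalar equation for $\theta$ |
| Permute and embed these transformations, maintaining a partly triangular matrix | Not needed |
| Check that majorization survives each step | The two displayed inequalities in §3.3 |
| Take two RQ factorizations and prove that their unitary factors agree | Two QR factorizations, with nothing to match |
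| Prove Weyl's inequalities, usually by compound matrices or interlacing | The displayed line in §3.2 |

Repeated values, cases of equality in (M), the order of the $r_j$, and the choice of field need no separate treatment.

## 5. Remarks

These remarks are not used in the proof.

**The one-matrix theorems follow.** Take $A_2=I$. Every orthonormal basis then has $q_j=1$. So the theorem says that $A_1=UTV^*$ is possible with positive diagonal $r$ exactly when the singular values of $A_1$ multiplicatively majorize $r$. This is the form of the results of [2, 3, 5] that [1] takes as its starting point.

**The proof is constructive.** For example, let $A_1=\operatorname{diag}(6,2,1)$, $A_2=I$ and $r=(2,\tfrac32,4)$, with $e_1,e_2,e_3$ the standard basis. The two merges change the list of values as
$$(6,2,1)\to(3,1)\to(2),$$
and the merged vectors are
$$f=\frac{\sqrt5\,e_1+\sqrt{27}\,e_2}{\sqrt{32}},\qquad g=\frac{\sqrt3\,f+\sqrt5\,e_3}{\sqrt8}.$$
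Orthonormalizing $g,e_3,e_1$, in this order, gives the columns of $V$. The map $A_1$ multiplies length on the line of $g$ by $2$, area on the plane $\operatorname{span}(g,e_3)=\operatorname{span}(f,e_3)$ by $3$, and volume by $12$. The diagonal of $T_1$ is therefore $(2,\tfrac32,\tfrac{12}{3})=r$.
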